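\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\numberwithin{equation}{section}

\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\D}{\mathbf D}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[The block Schur--Horn theorem and fusion frames]{The block Schur--Horn theorem for selfadjoint operators and fusion frames with prescribed frame operator}
\author{Claude}
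\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S$ be any bounded selfadjoint operator on a separable Hilbert space, and let $(D_k)$ be a sequence of hermitian matrices of bounded size. We give necessary and sufficient conditions for $(D_k)$ to be the block diagonal of an operator which differs from $S$ at most in the multiplicities of two eigenvalues, the extreme points of the essential spectrum. The conditions consist of Horn inequalities at both ends of the spectrum and, when a Blaschke type series converges, of trace conditions and a third family of Horn inequalities for the interior eigenvalues. This extends the theorems of Kadison and of Bownik and Jasper from diagonals to block diagonals. As a consequence, we characterize the weights, dimensions and excesses of fusion frames with prescribed frame operator.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a bounded selfadjoint operator on a separable, infinite dimensional complex Hilbert space $\cH$, and let $\D=(D_k)_{k\in\N}$ be a sequence of hermitian matrices. We call $\D$ a \emph{block diagonal} of $S$ if $\cH$ is the orthogonal sum of subspaces $\cH_k$ such that the compression of $S$ to $\cH_k$ is unitarily equivalent to $D_k$. In the first part of this paper we decide when this happens, for every $S$ and all blocks of bounded size, up to the multiplicities of two eigenvalues of $S$.

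For blocks of size one this is the infinite dimensional Schur--Horn problem. Neumann \cite{Neu} and Antezana, Massey, Ruiz and Stojanoff \cite{AMRS} described the uniform closure of the set of diagonals. Exact results were obtained by Kadison \cite{Kad} for projections, in \cite{AK,KW,LW} for positive compact operators, and in \cite{BJ0} for operators with finite spectrum. Bownik and Jasper \cite{BJ1,BJ2} then treated every $S$, up to the multiplicities of the eigenvalues
\[
a=\min\sigma_e(S),\qquad b=\max\sigma_e(S).
\]
The question of these multiplicities, known as the kernel problem, is the subject of \cite{BJ3} and \cite[Part III]{Zh}.

For larger blocks majorization is not enough. For matrices the problem is a form of Horn's problem, solved by Klyachko \cite{Kly} and Knutson and Tao \cite{KT}; see \cite{Ful1,LP}. Bercovici, Li and Timotin \cite{BLT} extended that solution to finitely many compact summands. For noncompact operators there are the sufficient conditions of Bourin \cite{Bou} and M\"uller and Tomilov \cite{MT}, which concern blocks lying inside the essential numerical range. We know of no earlier characterization in the noncompact case, even for a projection and blocks of size two.

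Our main result is Theorem \ref{main}. It says that the problem separates into three parts, corresponding to the spectrum above $b$, below $a$, and in between. The two outer parts must satisfy Horn inequalities. Nothing else is needed if
\[
\sum \min\{d-a,\,b-d\}=\infty ,
\]
where $d$ runs over the eigenvalues of the blocks in $(a,b)$. Otherwise the three parts interact only through two numbers, the excesses of the outer parts. If these are finite and $a<b$, the middle part must satisfy a trace identity and a doubly infinite family of Horn inequalities. For blocks of size one the theorem is a form of the main results of \cite{BJ1,BJ2}. The excesses and the shape of the statement are modeled on those papers, but the proof does not use their results. We do not solve the kernel problem for blocks. It does not arise when $a$ and $b$ are isolated in $\sigma(S)$, and then the characterization is exact.

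In the second part we turn to frames. It was shown in \cite{AMRS} that the existence of a frame with prescribed norms and frame operator is a Schur--Horn problem. For fusion frames \cite{CKL} and operator valued frames \cite{Sun} the same question is a block Schur--Horn problem, which has been studied in finite dimensions in \cite{MRS,BLR}. Theorem \ref{frames} answers it in infinite dimensions.

The paper is organized as follows. Section 2 fixes the notation and puts Horn's inequalities in the form we need. In Section 3 we state the theorem and prove that its conditions are necessary. Sufficiency has two steps. In Section 4 we show, by a Baire category argument, that the blocks can absorb the part of the space which they leave uncovered, provided that this part has a suitable diagonal. In Section 5 we place the blocks so that it does. Section 6 deals with frames, and Section 7 contains examples.

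\section{Notations and preliminaries}

We write $[m]=\{1,\dots,m\}$, $R(X)$ for the range of $X$, and $X^\pm$ for the positive and negative parts of a selfadjoint $X$. The eigenvalues of a hermitian matrix or a compact positive operator $X$ are $\la_1(X)\ge\la_2(X)\ge\cdots$; for positive $X$ the list is continued by zeros. As a direct summand, $cI$ acts on a separable infinite dimensional space. We write $\cong$ for unitary equivalence and $\approx$ for approximate unitary equivalence. Thus $S\approx T$ means that $\sigma_e(S)=\sigma_e(T)$ and that the eigenvalues outside this set have the same multiplicities \cite[II.4.4]{Dav}. The \emph{value} of a unit vector $e$ is $\ip{Se}{e}$.

\begin{fed}
Let $D_k$ have size $n_k$. A \emph{realization} of $\D$ in $S$ is an isometry $V=[V_1\ V_2\ \cdots]:\bigoplus_k\C^{n_k}\to\cH$ with $V_k^*SV_k=D_k$ for all $k$. Its \emph{remainder} is $\ker V^*$. A compact positive operator $K$ \emph{supports} the positive matrices $p_k$ if there is a contraction $C=[C_1\ C_2\ \cdots]$ with $C_k^*KC_k=p_k$ for all $k$.
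\end{fed}

So $\D$ is a block diagonal of $S$ if and only if it has a realization with zero remainder. We shall often use two elementary operations.

\emph{Padding.} Let $C$ be a contraction with $C_k^*(S-c)C_k=D_k-c$. If $C'$ maps into $\ker(S-c)\cap R(C)^\perp$ and $C'^*C'=1-C^*C$, then $C+C'$ is a realization of $\D$. In particular, $K$ supports $(p_k)$ if and only if $(p_k)$ has a realization in $K\oplus 0I$.

\emph{Shrinking.} Let $F,G$ be hermitian matrices with $\la_j(G^\pm)\le\la_j(F^\pm)$ for all $j$. Then $G=\Gamma^*F\Gamma$ for a contraction $\Gamma$ which vanishes on $\ker G$: send the eigenvectors of $G$ to suitable multiples of those of $F$. In particular, if $C$ is a contraction and $C_k^*KC_k\ge X_k$, then $K$ supports $(X_k^+)$.

\subsection*{Horn inequalities}
To a set $I=\{i_1<\dots<i_r\}\subseteq\N$ we attach the partition $\pi(I)=(i_r-r,\dots,i_1-1)$.

\begin{fed}
A \emph{Horn system} for blocks of sizes $n_1,n_2,\dots$ is a tuple $(I;J_1,\dots,J_m)$ with $J_k\subseteq[n_k]$ and $|I|=\sum_k|J_k|$, such that the Schur function $s_{\pi(I)}$ occurs in $\prod_k s_{\pi(J_k)}$.
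\end{fed}

Equivalently, the representation of $GL_{|I|}$ with highest weight $\pi(I)$ contains the representation of $\prod_k GL_{|J_k|}$ with highest weights $\pi(J_k)$. These tuples can be listed by Horn's recursion \cite{Ful1}. If $\ell(\pi)$ is the number of nonzero parts of $\pi$, then
\begin{equation}\label{LR}
|\pi(I)|=\sum_k|\pi(J_k)|,\qquad \ell(\pi(I))\le\sum_k\ell(\pi(J_k)).
\end{equation}
So there are finitely many systems for each $m$. If we add blocks of size one to the family, the systems which use $s$ of the new blocks are obtained from the old systems by replacing $I$ with
\[
I(s)=[s]\cup(I+s).
\]

\begin{pro}\label{horn}
A compact positive operator $K$ supports $(p_k)$ if and only if, for every Horn system,
\begin{equation}\label{H}
\sum_k\sum_{j\in J_k}\la_j(p_k)\le\sum_{i\in I}\la_i(K).
\end{equation}
\end{pro}

\begin{proof}
Suppose first that $K$ has finite rank and that there are finitely many blocks. Then $K$ supports them if and only if $K\ge\sum B_k$ for some positive $B_k$ with the same nonzero eigenvalues as $p_k$. (Take $B_k=K^{1/2}C_kC_k^*K^{1/2}$, and use Douglas' factorization lemma for the converse.) By Fulton's theorem \cite{Ful2}, in the form given in \cite[Theorem 2.1]{BLT}, this happens if and only if
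\begin{equation}\label{Ful}
\sum_k\sum_{j\notin J'_k}\la_j(p_k)\le\sum_{i\notin I'}\la_i(K)
\end{equation}
for all sets $I',J_k'\subseteq\N$ of a common cardinality $r\ge0$ such that $s_{\pi(I')}$ occurs in $\prod s_{\pi(J_k')}$. To translate this, recall that transposition of partitions preserves Littlewood--Richardson coefficients, and that the $s$-th element of $\N\setminus I'$ is $s+r-\pi(I')^t_s$.

Given such sets, put $J_k=[n_k]\setminus J'_k$, $q_k=|J_k|$ and $q=\sum q_k$. Let $\rho^{k}$ consist of the first $q_k$ parts of $\pi(J'_k)^t$. For large $L$, restrict the representation $\pi(I')^t$ of $GL_{mL}$ to $\prod GL_{q_k}$, once through $(GL_L)^m$ and once through $GL_q$. We find a partition $\rho\subseteq\pi(I')^t$ whose representation of $GL_q$ contains the product of the $\rho^{k}$. Taking duals and multiplying by $\det^r$ shows that $I=\{s+r-\rho_s:s\in[q]\}$ forms a Horn system with the $J_k$. The $s$-th element of $I$ is at least that of $\N\setminus I'$, so \eqref{H} implies \eqref{Ful}. Conversely, given a Horn system and a large $r$, the same duality shows that $I'=[r+q]\setminus I$ and $J_k'=[r+q_k]\setminus J_k$ are admissible in \eqref{Ful}, which then reads \eqref{H}.

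In general, \eqref{H} is necessary because we may compress $K$ to the span of the ranges of $C_1,\dots,C_m$. If \eqref{H} holds, a finite rank truncation of $K$, and hence $K$, supports $p_1,\dots,p_m$. Take a weak limit point of the corresponding contractions as $m\to\infty$. The identities $C_k^*KC_k=p_k$ persist because $K$ is compact.
\end{proof}

\subsection*{Two lemmas on diagonals}
The first one is the index argument behind Kadison's integer; see \cite{Arv,ASS}.

\begin{lem}\label{index}
Let $0\le Y\le1$ and $Y=E+X$, with $E$ a projection and $X$ of trace class. Let $P$ be a projection such that $PYP$ and $P^\perp(1-Y)P^\perp$ have finite trace. Then $F=E^\perp:R(P)\to R(E^\perp)$ is Fredholm, and
\[
\tr PYP-\tr P^\perp(1-Y)P^\perp=\tr X+\ind F .
\]
\end{lem}

\begin{proof}
The operators $1-F^*F=PEP$ and $1-FF^*=E^\perp P^\perp E^\perp$ are of trace class. Hence $\ind F=\tr PEP-\tr P^\perp E^\perp P^\perp$. Now substitute $E=Y-X$.
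\end{proof}

\begin{lem}\label{zero}
Let $X$ be selfadjoint, with $X^+$ compact, $\ker X\ne0$ and $\tr X^-\le\tr X^+$. Then $X$ has a nonnegative diagonal. If $\tr X^-=\tr X^+$, finite or not, then $X$ has a zero diagonal.
\end{lem}

\begin{proof}
By a theorem of Fan \cite[Theorem 1]{Fan}, an operator has a zero diagonal if the partial sums of some diagonal have a subsequence tending to $0$. If the traces are equal, take eigenvectors for $X^+$ together with any orthonormal basis of $\ker X^+$. Since the positive entries tend to $0$, this basis can be ordered as required.

If $\tr X^-<\tr X^+$, choose finitely many eigenvectors of $X^+$, and rotate the last one towards $\ker X$, so that their values add up to $\tr X^-$. Let $L$ be the closed span of these vectors and $R(X^-)$. The compression of $X$ to $L$ has trace zero, and its compression to $L^\perp$ is positive.
\end{proof}

\section{The block Schur--Horn theorem for selfadjoint operators}

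From now on the sizes of the blocks satisfy $1\le n_k\le n$, and $d=(d_j)$ lists the eigenvalues of all the blocks, with multiplicity. We split
\[
D_k=D_k^\up\oplus D_k^\circ\oplus D_k^\dn ,
\]
where $D_k^\up$ carries the eigenvalues in $[b,\infty)$, $D_k^\circ$ those in $(a,b)$, and $D_k^\dn$ the others. If $a<b$, an affine change of scale lets us assume that $a=0$ and $b=1$.

\begin{fed}
The pair $(S,\D)$ satisfies the \emph{exterior inequalities} if \eqref{H} holds for all Horn systems, both for $K=(S-b)^+$, $p_k=(D_k-b)^+$ and for $K=(a-S)^+$, $p_k=(a-D_k)^+$. For each of these two choices the \emph{excess} is
\begin{equation}\label{exc}
\sigma=\liminf_{t\downarrow0}\Big(\tr(K-t)^+-\sum_k\tr(p_k-t)^+\Big)\in[0,\infty].
\end{equation}
We denote it by $\sigma_+$ at the upper end and by $\sigma_-$ at the lower end. An end is \emph{summable} if $\sum_k\tr p_k<\infty$.
\end{fed}

The exterior inequalities imply that all limit points of $d$ lie in $[a,b]$. When $a=0$ and $b=1$ we put
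\[
l=\sum_{0<d_j<1/2}d_j,\qquad u=\sum_{1/2\le d_j<1}(1-d_j).
\]
We write $l_m$ and $u_m$ for the contributions to these sums of the blocks with $k>m$, and $r_m$ for the number of eigenvalues of $D_1,\dots,D_m$ in $[1/2,1)$.

\begin{fed}
Let $a=0$, $b=1$, $l+u<\infty$ and $x,y\in[0,\infty)$. The pair $(S,\D)$ satisfies the \emph{interior conditions with parameters} $(x,y)$ if $\sigma_e(S)=\{0,1\}$ and there is a nonincreasing sequence $(\mu_i)_{i\in\Z}$ in $[0,1]$ with the following properties. Its terms in $(0,1)$ are the eigenvalues of $S$ in $(0,1)$, with multiplicity. The two series below converge, and
\begin{equation}\label{trace}
\tau:=\sum_{i>0}\mu_i-\sum_{i\le0}(1-\mu_i)=l-u+y-x .
\end{equation}
Finally, for every $m$ and every Horn system $(I;J_1,\dots,J_m)$ for the blocks $D_k^\circ$,
\begin{equation}\label{int}
\sum_{i\in\N\setminus I}\mu_{i-r_m}\le\sum_{k\le m}\Big(\tr D_k^\circ-\sum_{j\in J_k}\la_j(D_k^\circ)\Big)+l_m+y .
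\end{equation}
\end{fed}

The operator $S$ determines $(\mu_i)$ up to a shift, and a shift changes $\tau$ by an integer. So \eqref{trace} is an integrality condition, which fixes the shift to be used in \eqref{int}.

\begin{teo}\label{main}
Let $S$ be a bounded selfadjoint operator and $\D$ a sequence of hermitian matrices of bounded size. The following conditions are equivalent:
\begin{enumerate}
\item[1.] $\D$ is a block diagonal of some $T\approx S$.
\item[2.] $\D$ is a block diagonal of some $T\approx S$ with $T\oplus aI\oplus bI\cong S\oplus aI\oplus bI$.
\item[3.] The exterior inequalities hold, and so does one of the following.
\begin{enumerate}
\item[(A)] $\sum_{a<d_j<b}\min\{d_j-a,\,b-d_j\}=\infty$.
\item[(B)] $a=b$. Moreover $\sigma_+\le\sigma_-$ if the upper end is summable, and $\sigma_-\le\sigma_+$ if the lower end is summable.
\item[(C)] $a<b$. Either $\sigma_+=\infty$ and $b$ is a limit point of $d$, or $\sigma_-=\infty$ and $a$ is a limit point of $d$.
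\item[(D)] $a<b$, and both are limit points of $d$. After scaling to $a=0$, $b=1$, the interior conditions hold for some $x\le\sigma_+$ and $y\le\sigma_-$, with $x=\sigma_+$ if the upper end is summable and $y=\sigma_-$ if the lower end is summable.
\end{enumerate}
\end{enumerate}
In case {\rm(A)} one can take $T=S\oplus aI\oplus bI$.
\end{teo}

If $a$ and $b$ are isolated in $\sigma(S)$, condition 2 says that $\D$ is a block diagonal of $S$ itself. The implication $2\to1$ is trivial, and $3\to2$ is proved in Section 5.

\begin{proof}[Proof of $1\to3$]
Condition 3 depends only on the class of $S$ modulo $\approx$, so we may assume that $T=S$. Since $(S-b)^+\ge S-b$, shrinking shows that $(S-b)^+$ supports the matrices $(D_k-b)^+$. The lower end is similar, and Proposition \ref{horn} gives the exterior inequalities.

Diagonalizing each block, we get an orthonormal basis $(f_j)$ with values $d_j$. Put
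\[
x_j=\ip{(S-b)^+f_j}{f_j}-(d_j-b)^+,\qquad y_j=\ip{(a-S)^+f_j}{f_j}-(a-d_j)^+ ,
\]
and $x=\sum x_j$, $y=\sum y_j$. At the upper end, the difference in \eqref{exc} equals
\[
\sum_j\big(\ip{(S-b-t)^+f_j}{f_j}-(d_j-b-t)^+\big),
\]
and the terms are nonnegative by Jensen's inequality. By Fatou's lemma $0\le x\le\sigma_+$. If this end is summable, then $x=\sigma_+$ by monotone convergence. The same holds for $y$ and $\sigma_-$. Note also that
\begin{equation}\label{xj}
x_j=\ip{(b-S)^+f_j}{f_j}-(b-d_j)^+ .
\end{equation}
If $a=b$, then \eqref{xj} gives $x=y$, and (B) follows.

Now let $a=0$, $b=1$, and suppose that (A) and (C) fail. Then $d$ has no limit points other than $0$ and $1$. If $0$ were not one of them, we would have $\sum(1-d_j)^+<\infty$. Since $\tr(1-S)^+=\infty$, \eqref{xj} would give $\sigma_+=\infty$, and (C) would hold. So $0$ is a limit point, and by symmetry so is $1$. Hence $\sigma_\pm$, $x$ and $y$ are finite. We check the interior conditions with these parameters.

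Let $Y=S-(S-1)^++S^-$, so that $0\le Y\le1$, and let $P$ be the projection onto the closed span of the $f_j$ with $d_j<1/2$. The number $\ip{Yf_j}{f_j}$ is obtained by adding $y_j-x_j$ to the point of $[0,1]$ nearest to $d_j$. Therefore
\begin{equation}\label{PY}
\tr PYP-\tr P^\perp(1-Y)P^\perp=l-u+y-x ,
\end{equation}
and both traces are finite. It follows that $\tr Y(1-Y)<\infty$. So $\sigma_e(S)=\{0,1\}$, and the eigenvalues of $S$ in $(0,1)$ can be arranged in a sequence $(\mu_i)$ for which the series in \eqref{trace} converge.

Choose orthonormal vectors $g_i$ with $Yg_i=\mu_ig_i$. This is possible because an eigenvalue $0$ or $1$ of $Y$ which is needed to complete the sequence has infinite multiplicity. Let $E_i$ be the projection onto the closed span of $\{g_j:j\le i\}$ and the vectors of $\ker(1-Y)$ orthogonal to all the $g_j$. Then $Y-E_0$ is of trace class, with trace $\tau$. Shift the sequence so that $E_0^\perp:R(P)\to R(E_0^\perp)$ has index $0$. Lemma \ref{index} and \eqref{PY} give \eqref{trace}.

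Fix $m$. Let $L$ be the sum of $R(P)$ and the span of the $r_m$ vectors $f_j$ in the first $m$ blocks with $d_j\in[1/2,1)$. Let $Z$ be the compression of $S^+$ to $L$. Since $\ip{S^+f_j}{f_j}=d_j^++y_j$,
\[
\tr Z\le\sum_{k\le m}\tr D_k^\circ+l_m+y .
\]
Since $S^+\ge S$, the operator $Z$ supports $D_1^\circ,\dots,D_m^\circ$. By Proposition \ref{horn}, $\sum_{i\notin I}\la_i(Z)$ is at most the right side of \eqref{int}. Finally, $E_{i-r_m}^\perp:L\to R(E_{i-r_m}^\perp)$ has index $i$. So $L\cap R(E_{i-r_m})$ has dimension at least $i$, and on this space $S^+\ge Y\ge\mu_{i-r_m}$. Hence $\la_i(Z)\ge\mu_{i-r_m}$, which proves \eqref{int}.
\end{proof}

\section{Absorbing the remainder}

In this section we assume the exterior inequalities, and that $a$ and $b$ are eigenvalues of $S$ of infinite multiplicity. We define a set $\Omega$ of values which the blocks can absorb. If (A) holds, $\Omega=\R$. Otherwise $\Omega=\Omega_+\cup\Omega_-$, where
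\[
\Omega_+=\begin{cases}
\emptyset&\text{if $b$ is not a limit point of $d$,}\\
\{b\}&\text{if it is one and the upper end is summable,}\\
[b,\infty)&\text{if the upper end is not summable,}
\end{cases}
\]
and $\Omega_-\subseteq(-\infty,a]$ is defined symmetrically.

\begin{fed}
A realization is \emph{good} if its remainder has an orthonormal basis $\cE$ whose values lie in $\Omega$, and which contains infinitely many eigenvectors of $S$ for each point of $\Omega\cap\{a,b\}$. We call these eigenvectors \emph{reserve vectors}. In case (A) every vector of $\cE$ is called \emph{active}. Otherwise the active vectors are those which are not reserve vectors.
\end{fed}

\begin{teo}\label{absorb}
Suppose that $\D$ has a good realization in $S$. Then it has a realization whose remainder is zero in case {\rm(A)}, and otherwise is spanned by eigenvectors of $S$ with eigenvalues in $\Omega\cap\{a,b\}$.
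\end{teo}

The proof rests on the fact that blocks of large index can capture a fixed proportion of any active vector.

\begin{lem}\label{capture}
There is $c>0$, depending only on $S$, with the following property. Let $V$ be a good realization with basis $\cE$, let $e\in\cE$ be active, $z\in\cH$ and $\eps>0$. Mark finitely many $V_k$ and finitely many vectors of $\cE\setminus\{e\}$. Then there is a good realization $V'$, with a basis of its remainder as above, in which the marked objects have moved by less than $\eps$, and
\[
\|V'^*z\|^2\ge\|V^*z\|^2+c\,|\ip{z}{e}|^2-\eps .
\]
\end{lem}

\begin{proof}
Call a block or a reserve vector \emph{far} if its index is large. The span of the far objects is almost orthogonal to any given vector, and the compact operator $(S-b)^+$ is almost zero on it. The words ``close'' and ``small'' refer to errors that can be made as small as we wish.

In each case we find a unit vector $g$ in the remainder, close to $\alpha e+\beta r$, where $r$ is a far reserve vector and $|\alpha|$ is bounded below in terms of $S$. We then move finitely many far blocks inside a finite dimensional space $W$, spanned by $g$, these blocks, and vectors close to far reserve vectors. The projection of $g$ onto the new blocks will have squared norm at least $1/5$. The component of $z$ in $W$ is close to $\ip{z}{g}g$, so this gives the inequality.

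\smallskip
\emph{Case 1: {\rm(A)} holds.} Let $a=0$ and $b=1$. As the sizes are bounded, we may assume by symmetry that infinitely many blocks have an eigenvalue $t_k\in[1/2,1)$, with $\sum(1-t_k)=\infty$. Rotating $e$ with a reserve vector gives a vector $g$ of value $1/2$ with $|\ip{g}{e}|^2\ge(2+2\|S\|)^{-1}$. Choose a finite set $B$ of far indices with $1/2\le\sum_{k\in B}(1-t_k)\le1$. Let $A$ be the compression of $S$ to the span of $g$ and these blocks. Since $(A-1/2)g$ is small, $g$ is close to a unit vector $g'$ in the spectral subspace of $A$ for $[0,1]$.

We rebuild the blocks $k\in B$ in pieces, using different reserve vectors for each piece. The operator $(A-1)^+$ supports the matrices $D_k^\up-1$. By padding, the $D_k^\up$ can be realized in the spectral subspace of $A$ for $(1,\infty)$ plus reserve vectors. The $D_k^\dn$ are treated in the same way, with $(-\infty,0)$. Each eigenvalue of $D_k^\circ$ other than the chosen $t_k$ is realized in a plane spanned by two reserve vectors. For $t_k$ we take
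\[
s_kg'+v_k+w_k,\qquad s_k^2=(1-t_k)/2 .
\]
Here the $v_k$ are mutually orthogonal combinations of reserve vectors for $0$, with
\[
\|v_k\|^2=1-t_k-s_k^2\big(1-\ip{Ag'}{g'}\big)\in[0,1/2].
\]
The $w_k$ are combinations of reserve vectors for $1$, with Gram matrix $1-(s_js_k)_{j,k}-\operatorname{diag}(\|v_k\|^2)$. This matrix is positive because $\sum s_k^2\le1/2$. The resulting vectors are orthonormal and have values $t_k$. The pieces of each block lie in mutually orthogonal invariant subspaces of the compression of $S$ to $W$, so we have a realization. It captures $\sum s_k^2\ge1/4$ of $g'$, and it is good because $\Omega=\R$.

\smallskip
From now on (A) fails. By symmetry we may assume that the value of $e$ lies in $\Omega_+$, and we use only reserve vectors for $b$. The trace of $S-b$ on the part of the remainder inside $W$ does not change when blocks are moved inside $W$, and it equals $\ip{Se}{e}-b$. By the Schur--Horn theorem, this part has an orthonormal basis of constant value, and that value lies in $\Omega_+$. So the new realization will be good.

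\smallskip
\emph{Case 2: $t=\ip{Se}{e}-b>0$.} The upper end is not summable, so the numbers $t_k=\la_1((D_k-b)^+)$ tend to $0$ and have infinite sum. Put $g=e$, and choose a finite set $B$ of far indices with $t_k>0$ and $t/3\le\sum_{k\in B}t_k\le t/2$. Let $A$ be the compression of $S-b$ to the span of $g$ and these blocks. Its largest eigenvalue $t'$ is close to $t$, and has a unit eigenvector $g'$ close to $g$.

Let $h_k$ be a unit eigenvector of $D_k-b$ for $t_k$, and put $G_k=D_k-b-t_kh_kh_k^*$ and $U_k=(1-g'g'^*)V_k$. The matrix $F_k=U_k^*AU_k$ is $D_k-b$ minus a positive matrix of rank at most one. By interlacing, $\la_j(G_k^\pm)\le\la_j(F_k^\pm)$. Shrinking gives contractions $\Gamma_k$ with $\Gamma_k^*F_k\Gamma_k=G_k$ and $\Gamma_kh_k=0$. Put
\[
C_k=U_k\Gamma_k+(t_k/t')^{1/2}\,g'h_k^* .
\]
Then $C_k^*AC_k=D_k-b$. The operator $C=[C_k]_{k\in B}$ is a contraction, because its two summands have orthogonal initial spaces and orthogonal ranges, and $\sum t_k\le t'$. Also $\|C^*g'\|^2=\sum t_k/t'\ge1/4$. We finish by padding.

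\smallskip
\emph{Case 3: $e$ has value $b$ and $Se\ne be$.} We first make a small change, after which the remainder contains a plane on which $S-b$ is indefinite.

There is a space $\cH_1$, either a block or the line spanned by another vector of $\cE$, which is not orthogonal to $Se$. Let $M$ be the compression of $S$ to $\cH_1\oplus\C e$, and let $Z$ be the cyclic subspace of $e$ for $M$. Choose a unit vector $v\in Z\ominus\C e$ with $\ip{Sv}{e}\ne0$, and a far reserve vector $r$. Rotate the plane of $r$ and $v$ by a small angle $s$. This takes $r$ to $r_s=r\cos s+v\sin s$, and $Z$ to a space $Z_s\perp r_s$.

As $e$ is cyclic, the eigenvalues $\nu_j$ of the compression of $S$ to $Z\ominus\C e$ strictly interlace those of $M|_Z$. So they strictly interlace the eigenvalues $m_i$ of the compression of $S$ to $Z_s$. Let $e_s\in Z_s$ have coordinates of squared modulus $\prod_j(m_i-\nu_j)/\prod_{j\ne i}(m_i-m_j)$ in the eigenbasis of the latter, with phases chosen so that $e_s\to e$ as $s\to0$. Then the compression of $S$ to $Z_s\ominus\C e_s$ has the eigenvalues $\nu_j$. We may therefore replace $Z\ominus\C e$ by $Z_s\ominus\C e_s$ in $\cH_1$, which moves $\cH_1$ only slightly.

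The plane $\Pi$ spanned by $e_s$ and $r_s$ now lies in the remainder, and $S-b$ has trace zero on it. Moreover $\ip{(S-b)r_s}{r_s}=O(s^2)$, while $\ip{(S-b)r_s}{e_s}$ is of exact order $s$. Hence the compression of $S-b$ to $\Pi$ has eigenvalues $\pm\theta$ with $\theta>0$ small, and $\Pi$ has an orthonormal basis $g,g_1$ of value $b$, with $g$ close to $e$. We fix $s$, with $\theta<(b-a)/2$ if $a<b$, and choose the phase of $g_1$ so that $\ip{Sg_1}{g}=\theta$.

Next take a far block $D_k$ with an eigenvalue close to $b$. All its eigenvalues are close to $a$ or $b$. Let $q$ be the number of those which are not close to $b$. Let $A$ be the compression of $S-b$ to the sum of $\Pi$ and this block. Its largest eigenvalue is close to $\theta$, its $(q+1)$-th smallest is close to $-\theta$, and their eigenvectors span a plane $\Pi'$ close to $\Pi$. By interlacing, $\la_j((D_k-b)^\pm)\le\la_j(A^\pm)$ for all $j$.

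Split $D_k-b=G'\oplus G''$ as follows. The summand $G'$ carries the largest eigenvalue if it is positive, and the $(q+1)$-th smallest if it is negative. If neither happens, $G'$ is a zero summand of size one. By shrinking, $G''=C''^*AC''$ for a contraction $C''$ with range orthogonal to $\Pi'$.

The matrix $G'$ is small, and has at most one eigenvalue of each sign. So $G'=hh_1^*+h_1h^*$ with $\|h\|=1/2$ and $h_1$ small. Indeed, if $G'=w_+w_+^*-w_-w_-^*\neq0$ with $w_+\perp w_-$, take suitable multiples of $w_++w_-$ and $w_+-w_-$. Choose unit vectors $g',g_1'\in\Pi'$ close to $g,g_1$, with $\ip{Ag'}{g'}=\ip{Ag_1'}{g_1'}=0$ and $\theta'=\ip{Ag_1'}{g'}>0$. Then
\[
C'=g'h^*+\theta'^{-1}g_1'h_1^*
\]
is a contraction into $\Pi'$, $C'^*AC'=G'$, and $\|C'^*g\|$ is close to $1/2$. Padding $[C'\ C'']$ gives the new block.
\end{proof}

\begin{proof}[Proof of Theorem \ref{absorb}]
Let $\mathcal X$ be the closure of the set of good realizations for the topology of convergence of each $V_k$. It is a complete metrizable space, and its points are realizations. For $z\in\cH$, the function $\Phi_z(V)=\sum_k\|V_k^*z\|^2$ is lower semicontinuous on $\mathcal X$. By Baire's theorem, some $V\in\mathcal X$ is a point of continuity of $\Phi_z$ for all $z$ in a countable dense set, and hence for all $z$.

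Take good realizations $V^{(i)}\to V$. By continuity, the projections $V^{(i)}V^{(i)*}$ converge to $VV^*$ weakly, and so strongly. Let $N_i$ be the projection onto the closed span of the active vectors of $V^{(i)}$, and fix $z$. A small change of an active vector is still active, so we can apply Lemma \ref{capture} to finitely many of them in succession. This gives good realizations $\widetilde V^{(i)}\to V$ with
\[
\Phi_z(\widetilde V^{(i)})\ge\Phi_z(V^{(i)})+c\|N_iz\|^2-1/i .
\]
By continuity at $V$, we get $N_iz\to0$. So $1-VV^*$ is the strong limit of the projections $Q_i=1-V^{(i)}V^{(i)*}-N_i$. In case (A) these vanish. Otherwise they commute with $S$ and satisfy $Q_i\prod_{t\in\Omega\cap\{a,b\}}(S-t)=0$, and both properties pass to the limit.
\end{proof}

\section{Sufficiency of the conditions}

It remains to construct a good realization. We treat the outer and the middle parts separately.

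\subsection*{The outer parts}
The excess \eqref{exc} ignores the way the eigenvalues are grouped into blocks. We show that all of it can nevertheless be left in the remainder. This is where the bound on the sizes is most important.

\begin{lem}\label{slack}
Let $K$ support matrices $p_k$ of size at most $n$, with $\sum\tr p_k=\infty$, and let $0\le t<\sigma$. Then there is $L$ such that the right side of \eqref{H} exceeds the left side by at least $t$ whenever $|I|\ge L$.
\end{lem}

\begin{proof}
Write $\la_i=\la_i(K)$, $\delta_N=\la_N-\la_{N+1}$ and $\Lambda(r)=\sum_{i\le r}\la_i$. Let $\Theta(r)$ be the sum of the $r$ largest eigenvalues of all the blocks, and $s(r)=\Lambda(r)-\Theta(r)$. Then $s(r)\ge0$ by \eqref{H}, so $\sum\la_i=\infty$. Evaluating the difference in \eqref{exc} at the point $\la_r$ shows that $\liminf s(r)\ge\sigma$. Define $\Theta'(r)$ like $\Theta(r)$, after replacing the largest eigenvalue of each block by $0$. The eigenvalues of the blocks tend to $0$ and $\sum\la_1(p_k)=\infty$, so $\Theta(r)-\Theta'(r)\to\infty$.

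Take a Horn system with $|I|=r$, and let $\Delta$ be the difference of the two sides of \eqref{H}. Let $M$ be the number of $k$ with $\pi(J_k)\ne0$, and let $i_0=\min(\N\setminus I)$. Regard $J=\bigsqcup J_k$ as a set of eigenvalues. In each of these $M$ blocks, some eigenvalue outside $J$ precedes one in $J$. Adding the former to $J$ gives a set $J^+$ with $r+M$ elements, and removing the latter gives a set $J^-$ with $r-M$ elements. Thus
\begin{equation}\label{Jpm}
2\sum_J\le\sum_{J^+}+\sum_{J^-}\le\Theta(r+M)+\Theta(r-M).
\end{equation}

Put $w(N)=\min\{N,r\}-|I\cap[N]|$ and $v(N)=(M-|N-r|)^+$. Summation by parts gives
\[
2\sum_{i\in I}\la_i=\Lambda(r+M)+\Lambda(r-M)+\sum_N\delta_N\big(v(N)-2w(N)\big).
\]
Count the pairs $i\le N<i'$ with $i\notin I$ and $i'\in I$. By \eqref{LR},
\[
w(N)\big(w(N)+|N-r|\big)\le|\pi(I)|\le n^2M .
\]
Hence $w(N)\le2n^2$ if $|N-r|\ge M/2$, and $w(N)\le n\sqrt M\le M/8+2n^2$ in any case. So $2w(N)\le v(N)/2+4n^2$ for all $N$. Since $w(N)=0$ for $N<i_0$, we obtain
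\begin{equation}\label{Delta}
2\Delta\ge s(r+M)+s(r-M)+\tfrac12\sum_N\delta_Nv(N)-4n^2\la_{i_0}.
\end{equation}

Choose $t'\in(t,\sigma)$, and $L_0$ with $2n^2\la_{L_0}\le t'-t$. Choose $L_1$ such that, for $\rho\ge L_1$,
\[
s(\rho)\ge t',\qquad\Theta(\rho)-\Theta'(\rho)\ge2t+(L_0+4n^2)\la_1 .
\]
There are three possibilities.

If $r-M\ge L_1$ and $i_0\ge L_0$, then \eqref{Delta} gives $\Delta\ge t$.

If $r-M\ge L_1$ and $i_0<L_0$, then $\ell(\pi(I))>r-L_0$. By \eqref{LR}, fewer than $L_0$ of the sets $J_k$ contain $1$. So $\Theta(r-M)$ can be replaced by $\Theta'(r-M)+L_0\la_1$ in \eqref{Jpm}, and the improved form of \eqref{Delta} gives $\Delta\ge t$.

If $r-M<L_1$, then $\sum_N\delta_Nv(N)\ge\sum_{L_1\le N\le r}(N-L_1)\delta_N$. This tends to infinity with $r$, because $\sum N\delta_N=\sum\la_i=\infty$. So $\Delta\ge t$ for large $r$.
\end{proof}

\begin{pro}\label{outer}
Let $K$ support matrices $p_k$ of bounded size. Then $(p_k)$ has a realization in $K\oplus0I$ such that the compression of $K\oplus 0I$ to the remainder has trace at least $\sigma$. If $\sum\tr p_k<\infty$, this trace equals $\sigma$.
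\end{pro}

\begin{proof}
In the summable case the trace is $\tr K-\sum\tr p_k=\sigma$ for every realization. Otherwise, let $0<t<\sigma$. Apply Lemma \ref{slack} to the family enlarged by infinitely many zero blocks of size one. By \eqref{LR}, systems with $|I|<L$ have $I\subseteq[L']$, where $L'=L+n^2L$. Choose $N$ with $t/N\le\la_{L'}(K)$.

We claim that $K$ supports $(p_k)$ together with $N$ scalars equal to $t/N$. Consider a system which uses $s$ of these scalars, with first set $I(s)$. If $|I(s)|\ge L$, its inequality follows from Lemma \ref{slack}. Otherwise we note that $|I(s)\cap[i]|-|I\cap[i]|$ is nonnegative, and equals $s$ for $i\ge L'$. Summation by parts gives
\[
\sum_{i\in I(s)}\la_i(K)\ge\sum_{i\in I}\la_i(K)+s\la_{L'}(K),
\]
and the inequality follows from the one for $I$. This proves the claim.

The enlarged family has excess $\sigma-t$. Repeating the step, we add a sequence of scalars with sum $\sigma$. Each Horn system involves only finitely many of them, so $K$ supports the whole family. Realize it in $K\oplus0I$, and regard the scalars as part of the remainder.
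\end{proof}

\subsection*{The middle part}
Let $S^\circ$ be the direct sum of $aI\oplus bI$ and the restriction of $S$ to its spectral subspace for $(a,b)$.

\begin{pro}\label{middle}
Let $a=0$, $b=1$, and suppose that the interior conditions hold with parameters $(x,y)$. Then $(D_k^\circ)$ has a realization in $S^\circ$ with remainder $\mathcal N_+\oplus\mathcal N_-$, where $1-S^\circ$ has trace $x$ on $\mathcal N_+$ and $S^\circ$ has trace $y$ on $\mathcal N_-$.
\end{pro}

\begin{proof}
Fix $m$, and put $r=r_m$ and $N=m+r$. Let $\tau_N$ be the expression for $\tau$ restricted to $-N<i\le N$, and let
\[
\xi=x+u_m+|\tau-\tau_N|+1/m .
\]
For a large $M$, let $K$ be the diagonal matrix with $M$ entries $1$ followed by $\mu_{1-N},\dots,\mu_N$, and put $M'=M+m$. Then $\tr K=M'+r+\tau_N$. We claim that $K$ supports $D_1^\circ,\dots,D_m^\circ$ together with $M'$ scalars equal to $1-\xi/M'$.

For a Horn system of the first $m$ blocks, put
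\[
F(s)=\sum_{i\in I(s)}\la_i(K)-s-\sum_{k\le m}\sum_{j\in J_k}\la_j(D_k^\circ).
\]
We must show that $F(s)\ge-s\xi/M'$ for $0\le s\le M'$. The function $F$ is nonincreasing because $K\le1$, and it is nonnegative as long as $I(s)\subseteq[M]$. Since $\la_{i+M'}(K)\le\mu_{i-r}$, conditions \eqref{int} and \eqref{trace} give
\[
F(M')\ge r+\tau_N-\sum_{k\le m}\tr D_k^\circ-l_m-y=\tau_N-\tau-x-u_m\ge-\xi+1/m .
\]
For the $s$ with $I(s)\not\subseteq[M]$, the ratio $s/M'$ tends to $1$ uniformly as $M\to\infty$. There are finitely many systems, so the claim holds for large $M$.

Realize this family in a finite dimensional reducing subspace of $S^\circ$ on which $S^\circ$ acts as $K\oplus0$. Define a projection $P_m$ as follows. Inside this subspace, its kernel is spanned by the $M'$ extra vectors and the $r$ eigenvectors of the blocks with eigenvalues in $[1/2,1)$. On the orthogonal complement it is the spectral projection of $S^\circ$ for $[0,1/2)$. As $m\to\infty$,
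\begin{align*}
\tr P_m^\perp(1-S^\circ)P_m^\perp&=u-u_m+\xi+o(1)\longrightarrow u+x,\\
\tr P_mS^\circ P_m&=\tau_N+u-u_m+\xi+o(1)\longrightarrow l+y .
\end{align*}

Now pass to the Hilbert space ultrapower along a free ultrafilter in $m$. We get a realization of all the $D_k^\circ$ and a projection $P$. The eigenvectors of the blocks with eigenvalues below $1/2$ lie in $R(P)$, and the others lie in $\ker P$. The two traces for $P$ are at most $u+x$ and $l+y$, because finite orthonormal sets lift to orthonormal sets. Restrict to a separable subspace which contains the original space and the blocks, and which reduces $P$ and the ultrapower of $S^\circ$. Since $S^\circ(1-S^\circ)$ is compact, only eigenvectors for $0$ and $1$ have been added. So the operator on this subspace is unitarily equivalent to $S^\circ$.

Let $\mathcal N_+$ and $\mathcal N_-$ be the parts of the remainder in $\ker P$ and $R(P)$. The two traces in the statement are $x-x'$ and $y-y'$, with $x',y'\ge0$. By Lemma \ref{index} and \eqref{trace}, $x'-y'\in\Z$. We make up the difference with finitely many new eigenvectors. An eigenvector for $0$ put in $\mathcal N_+$ adds $1$ to the first trace, and an eigenvector for $1$ put in $\mathcal N_-$ adds $1$ to the second. A rotated pair adds any prescribed $\theta\in[0,1]$ to both.
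\end{proof}

\begin{proof}[Proof of $3\to2$ in Theorem \ref{main}]
Write
\[
\widetilde S=S\oplus aI\oplus bI\cong S^\up\oplus S^\circ\oplus S^\dn\oplus aI\oplus bI ,
\]
where $S^\up$ is the part of $S$ above $b$ plus $bI$, and $S^\dn$ is the part below $a$ plus $aI$. The last two summands supply reserve vectors. By Propositions \ref{horn} and \ref{outer}, we can realize $(D_k^\up)$ in $S^\up$ and $(D_k^\dn)$ in $S^\dn$ with the following property. The compressions $R_+$ of $S^\up-b$ and $R_-$ of $a-S^\dn$ to the remainders satisfy $\tr R_\pm\ge\sigma_\pm$, with equality at a summable end. Both are compact and positive. Adding any realization of $(D_k^\circ)$ in $S^\circ$ gives a realization of $\D$ in $\widetilde S$. We show that it can be chosen good.

In case (A), realize each eigenvalue of the $D_k^\circ$ in its own plane, spanned by eigenvectors for $a$ and $b$. The result is good because $\Omega=\R$. In the other cases we may assume that (A) fails.

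In case (B) there are no $D_k^\circ$, and $\widetilde S-b$ compresses to $X=R_+\oplus(-R_-)\oplus0I$ on the remainder. If neither end is summable, then $\Omega=\R$. If both are, then $\tr R_+=\tr R_-$, and $X$ has a zero diagonal by Lemma \ref{zero}. If only the lower end is summable, then $\tr R_-\le\tr R_+$, so $X$ has a nonnegative diagonal, and $\Omega=[b,\infty)$. The remaining case is symmetric. In each case the reserve vectors are set aside first.

In case (C), suppose that $\sigma_+=\infty$ and $b\in\Omega$. Realize the $D_k^\circ$ as in case (A), and set aside the reserve vectors which are required, leaving infinitely many eigenvectors for $a$ and for $b$. Let $X$ be the compression of $\widetilde S-b$ to the rest of the remainder. Then $X^+$ is $R_+$, up to a zero summand, and $\tr X^+=\tr X^-=\infty$. So $X$ has a zero diagonal.

In case (D) use Proposition \ref{middle}. On the sum of $\mathcal N_+$, the remainder in $S^\up$ and one eigenvector for $b$, the compression $X$ of $\widetilde S-b$ has $\tr X^-=x\le\tr R_+=\tr X^+$. Equality holds if the upper end is summable. By Lemma \ref{zero}, this space has a basis with values in $\Omega_+$. The same argument applies to $\mathcal N_-$ and the remainder in $S^\dn$.

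Now apply Theorem \ref{absorb} to $\widetilde S$. The range of the resulting realization reduces $\widetilde S$. The restriction $T$ of $\widetilde S$ to it has block diagonal $\D$, and $T\oplus aI\oplus bI\cong\widetilde S$. In case (A), $T=\widetilde S$. Otherwise let $c\in\{a,b\}$. If $c\notin\Omega$, then $T$ keeps the whole eigenspace of $c$. If $c\in\Omega$, then $c$ is a limit point of a diagonal of $T$, so it lies in the convex hull of $\sigma_e(T)\subseteq[a,b]$. In both cases $c\in\sigma_e(T)$. Therefore $T\approx\widetilde S\approx S$.
\end{proof}

\section{Frames with prescribed blocks and frame operator}

An \emph{operator valued frame} is a sequence of linear maps $F_k:\C^{n_k}\to\cH$ such that $\sum_kF_kF_k^*$ converges strongly to an invertible operator, its \emph{frame operator}. Its \emph{Gram blocks} are the matrices $F_k^*F_k$, and its \emph{excess} is the dimension of the kernel of $F=[F_1\ F_2\ \cdots]$. For $n_k=1$ this is an ordinary frame, and the Gram blocks are the squared norms. When $F_k^*F_k=c_k\cdot1$, it is a \emph{fusion frame}: the frame operator is $\sum c_kP_k$, where $P_k$ is a projection of rank $n_k$.

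\begin{teo}\label{frames}
Let $S$ be positive and invertible, let $\D$ be a sequence of positive matrices of bounded size, and let $0_e$ be the zero operator on a space of dimension $e\in\{0,1,\dots,\infty\}$. The following conditions are equivalent:
\begin{enumerate}
\item[1.] There is an operator valued frame with Gram blocks $\D$, excess $e$ and frame operator $S'\approx S$.
\item[2.] The pair $(S\oplus0_e,\D)$ satisfies condition 3 of Theorem \ref{main}.
\end{enumerate}
In this case $S'$ can be chosen to differ from $S$ only in the multiplicities of the eigenvalues $\min\sigma_e(S)$ and $\max\sigma_e(S)$. If these are isolated in $\sigma(S)$, one can take $S'=S$.
\end{teo}

\begin{proof}
We argue as in \cite[Section 4]{AMRS}. Given such a frame, the polar decomposition of $F$ shows that $F^*F\cong S'\oplus0_e$, and $\D$ is a block diagonal of $F^*F$. Conversely, let $V$ be a unitary realization of $\D$ in $S'\oplus0_e$. Then $F=[S'^{1/2}\ \ 0]\,V$ is a frame with the required data. Since $S$ is invertible, the operators $T\approx S\oplus0_e$ are exactly those unitarily equivalent to $S'\oplus0_e$ with $S'\approx S$. Now apply Theorem \ref{main}.
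\end{proof}

For $S=1$ and $e=\infty$ we obtain the block form of Kadison's carpenter theorem.

\begin{cor}\label{carpenter}
Let $0\le D_k\le1$ be matrices of bounded size. The following conditions are equivalent:
\begin{enumerate}
\item[1.] $\D$ is a block diagonal of a projection of infinite rank and nullity.
\item[2.] There is an operator valued frame for $\cH$ with frame operator $1$, Gram blocks $\D$ and infinite excess.
\item[3.] Either $l+u=\infty$, or $0$ and $1$ are limit points of $d$, $\kappa=l-u$ is an integer, and every Horn system for the blocks $D_k^\circ$ satisfies
\begin{equation}\label{carp}
\#\{i\in\N\setminus I:i\le\kappa+r_m\}\le\sum_{k\le m}\Big(\tr D_k^\circ-\sum_{j\in J_k}\la_j(D_k^\circ)\Big)+l_m .
\end{equation}
\end{enumerate}
\end{cor}

\begin{proof}
Here $\sigma_\pm=0$, so $x=y=0$ and (C) cannot occur. The sequence $\mu_i$ equals $1$ up to some index $\kappa$ and $0$ afterwards, and $\tau=\kappa$.
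\end{proof}

\section{Some examples}

The first example shows that the interior inequalities are not consequences of the conditions for scalar diagonals.

\begin{exa}
Let $D_1=\frac12\cdot1$ have size two, and let the other blocks be the scalars $4^{-k}$ and $1-4^{-k}$, $k\in\N$. Then $l=1/3$, $u=4/3$ and $\kappa=-1$. By Kadison's theorem, $d$ is the diagonal of a projection. However, for $m=1$ and $I=J_1=\{2\}$, inequality \eqref{carp} reads $1\le\frac12+\frac13$. So there is a Parseval frame with these squared norms, but in no such frame are the two vectors of squared norm $1/2$ orthogonal.
\end{exa}

The second example, taken from \cite[Section 6]{AMRS}, shows that $T$ cannot always be replaced by $S$ in Theorem \ref{main}.

\begin{exa}
Let $S_0$ be diagonal with entries $1-(i+1)^{-1}$, let $S=S_0\oplus0I$, and take the scalar blocks $1,\frac12,\frac12,\dots$ The exterior inequalities and (A) hold, so this is a diagonal of $S\oplus1I$. It is not a diagonal of $S$, because a vector of value $1=\|S\|$ would be an eigenvector.
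\end{exa}

The last example shows that the bound on the sizes cannot be dropped from the statement.

\begin{exa}
Let $D_{2k}$ be the scalar $1$, and let $D_{2k-1}$ be $4^{-k}$ times the identity of size $4^k$. For a projection of infinite rank and nullity, the exterior inequalities and (A) hold. Suppose that $\D$ were a block diagonal of it. The even blocks would be spanned by eigenvectors, so the odd blocks would form a block diagonal of a nonzero projection. But the norm of a positive operator is at most the sum of the norms of its diagonal blocks, and here this sum is $1/3$.

One part of the theorem does survive for finite blocks of arbitrary sizes. Case 1 of Lemma \ref{capture} uses only one eigenvalue of each block, and case (A) needs only Proposition \ref{horn} besides. So the exterior inequalities characterize the block diagonals of $S\oplus aI\oplus bI$ among all $\D$ with $\sum_k\|(D_k-a)^+(b-D_k)^+\|=\infty$.
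\end{exa}

\begin{thebibliography}{99}

\bibitem{AMRS} J. Antezana, P. Massey, M. Ruiz and D. Stojanoff, \emph{The Schur--Horn theorem for operators and frames with prescribed norms and frame operator}, Illinois J. Math. 51 (2007), 537--560.

\bibitem{Arv} W. Arveson, \emph{Diagonals of normal operators with finite spectrum}, Proc. Natl. Acad. Sci. USA 104 (2007), 1152--1158.

\bibitem{AK} W. Arveson and R. V. Kadison, \emph{Diagonals of self-adjoint operators}, Contemp. Math. 414 (2006), 247--263.

\bibitem{ASS} J. Avron, R. Seiler and B. Simon, \emph{The index of a pair of projections}, J. Funct. Anal. 120 (1994), 220--237.

\bibitem{BLT} H. Bercovici, W. S. Li and D. Timotin, \emph{The Horn conjecture for sums of compact selfadjoint operators}, Amer. J. Math. 131 (2009), 1543--1567; arXiv:0709.1088.

\bibitem{Bou} J.-C. Bourin, \emph{Compressions and pinchings}, J. Operator Theory 50 (2003), 211--220.

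\bibitem{BJ0} M. Bownik and J. Jasper, \emph{The Schur--Horn theorem for operators with finite spectrum}, Trans. Amer. Math. Soc. 367 (2015), 5099--5140.

\bibitem{BJ1} M. Bownik and J. Jasper, \emph{Diagonals of self-adjoint operators I: compact operators}, arXiv:2212.08182.

\bibitem{BJ2} M. Bownik and J. Jasper, \emph{Diagonals of self-adjoint operators II: non-compact operators}, arXiv:2304.14468.

\bibitem{BJ3} M. Bownik and J. Jasper, \emph{Diagonals of self-adjoint operators III: the kernel problem for compact operators}, arXiv:2612.05837.

\bibitem{BLR} M. Bownik, K. Luoto and E. Richmond, \emph{A combinatorial characterization of tight fusion frames}, Pacific J. Math. 275 (2015), 257--294.

\bibitem{CKL} P. G. Casazza, G. Kutyniok and S. Li, \emph{Fusion frames and distributed processing}, Appl. Comput. Harmon. Anal. 25 (2008), 114--132.

\bibitem{Dav} K. R. Davidson, \emph{$C^*$-algebras by example}, Amer. Math. Soc., 1996.

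\bibitem{Fan} P. Fan, \emph{On the diagonal of an operator}, Trans. Amer. Math. Soc. 283 (1984), 239--251.

\bibitem{Ful1} W. Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. 37 (2000), 209--249.

\bibitem{Ful2} W. Fulton, \emph{Eigenvalues of majorized Hermitian matrices and Littlewood--Richardson coefficients}, Linear Algebra Appl. 319 (2000), 23--36.

\bibitem{Kad} R. V. Kadison, \emph{The Pythagorean theorem I, II}, Proc. Natl. Acad. Sci. USA 99 (2002), 4178--4184 and 5217--5222.

\bibitem{KW} V. Kaftal and G. Weiss, \emph{An infinite dimensional Schur--Horn theorem and majorization theory}, J. Funct. Anal. 259 (2010), 3115--3162.

\bibitem{Kly} A. A. Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. 4 (1998), 419--445.

\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\C)$ tensor products I}, J. Amer. Math. Soc. 12 (1999), 1055--1090.

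\bibitem{LP} C.-K. Li and Y.-T. Poon, \emph{Principal submatrices of a Hermitian matrix}, Linear Multilinear Algebra 51 (2003), 199--208.

\bibitem{LW} J. Loreaux and G. Weiss, \emph{Majorization and a Schur--Horn theorem for positive compact operators, the nonzero kernel case}, J. Funct. Anal. 268 (2015), 703--731.

\bibitem{MRS} P. Massey, M. Ruiz and D. Stojanoff, \emph{The structure of minimizers of the frame potential on fusion frames}, J. Fourier Anal. Appl. 16 (2010), 514--543.

\bibitem{MT} V. M\"uller and Yu. Tomilov, \emph{Diagonals of operators and Blaschke's enigma}, Trans. Amer. Math. Soc. 372 (2019), 3565--3595.

\bibitem{Neu} A. Neumann, \emph{An infinite dimensional version of the Schur--Horn convexity theorem}, J. Funct. Anal. 161 (1999), 418--451.

\bibitem{Sun} W. Sun, \emph{G-frames and g-Riesz bases}, J. Math. Anal. Appl. 322 (2006), 437--452.

\bibitem{Zh} G. Zhao, \emph{Stochastic operator algebras: intrinsic cumulant geometry}, arXiv:2606.29292.

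\end{thebibliography}

\end{document}
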